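\documentclass[11pt]{article}
\usepackage[hmargin=1.3in, vmargin=1.4in]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newcommand{\wdim}{\operatorname{w.dim}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\op}{\mathrm{op}}

\swapnumbers
\newtheoremstyle{it}{}{}{\itshape}{}{\bfseries}{:}{.5em}{}
\newtheoremstyle{up}{}{}{}{}{\bfseries}{:}{.5em}{}
\newtheoremstyle{bare}{}{}{}{}{\bfseries}{}{.5em}{}
\theoremstyle{it}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{up}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Exs}[Thm]{Examples}
\theoremstyle{bare}
\newtheorem{pgph}[Thm]{}

\begin{document}

\title{Higman embeddings in global dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fields over which every finitely presented associative algebra
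embeds in a finitely presented algebra of finite global dimension. They are the
fields of finite transcendence degree over their prime field. Over any such
field, the larger algebra may be taken to have weak dimension one and global
dimension two, however complicated the given one may be.
\end{abstract}

\section{Introduction}

Higman's embedding theorem \cite{Higman} says that a finitely generated group
embeds in a finitely presented one precisely when its relations can be
recursively enumerated. The same is true of associative algebras over a
finitely generated field, by work of Belyaev \cite{Belyaev} and of Bahturin and
Olshanskii \cite{BO}. It is natural to ask how well behaved, homologically, the
finitely presented object can be made.

For groups, a good deal is known. Baumslag, Dyer and Miller \cite{BDM} showed
that the larger group can be made acyclic, and a recent preprint \cite{Finfty}
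that it can be made of type $F_\infty$. Its dimension is another matter.
Cohomological dimension does not increase on passing to a subgroup, so the most
one can hope for is to preserve it, as in Sapir's embedding theorem for
aspherical presentations \cite{Sapir}. In particular, a finitely presented
group with free abelian subgroups of every finite rank lies in no group of
finite cohomological dimension.

For algebras there is no such monotonicity. Every algebra embeds in the
endomorphism algebra of a vector space, which is von Neumann regular, and so has
weak dimension zero. But to make an algebra regular one adjoins a new generator
and a new relation for each of its elements, and finite presentability is lost.
The question is whether low dimension and a finite presentation can be had
together.

In this paper we show that the answer depends on the ground field. If it has
finite transcendence degree over its prime field, then every finitely presented
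algebra embeds in a finitely presented algebra of weak dimension at most one and
global dimension at most two. Otherwise, there is a finitely presented algebra
which embeds in no finitely presented algebra of finite weak dimension. So the
embedding theorem holds over $\overline{\mathbb Q}$, and fails over $\mathbb C$.

The plan of the construction is that of Baumslag, Dyer and Miller. They place an
infinitely presented group with the property they want between two copies of a
universal finitely presented group, and form the ascending HNN extension along
the resulting endomorphism. We do the same with an algebra obtained by freely
adjoining inner inverses, as in the free regular rings of Goodearl, Menal and
Moncasi \cite{GMM}. Our endomorphism need not preserve the identity, and so the
HNN extension is replaced by a corner skew Laurent ring in the sense of
\cite{AGGP}; such rings with regular coefficients have been studied by Hazrat
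\cite{Hazrat}. For the negative half of the theorem we use a Koszul complex, in
the way that Resco \cite{Resco} relates dimension to transcendence degree for
division algebras.

The result falls one step short of the strongest statement one might hope for.
We do not know whether, over a field of finite transcendence degree, every
finitely presented algebra embeds in a finitely presented \emph{hereditary}
algebra, or even in a finitely presented regular one. We will see at the end
that the algebras constructed here need not be hereditary.

\section{Notions of dimension and presentation}

In this section we fix our terminology and state the results that we take from
the literature.

\begin{pgph}
Let $k$ be a field. Algebras over $k$ are associative and unital, homomorphisms
and embeddings preserve the identity, and unadorned tensor products are over
$k$. By a \emph{corner embedding} we mean an injective map between algebras
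which is linear and multiplicative, but need not preserve the identity.

Given an algebra $B$, a \emph{$B$-ring} is an algebra $A$ together with a
homomorphism $B \to A$. A \emph{corner embedding of $B$-rings} is a corner
embedding which is also a map of $B$-bimodules.
\end{pgph}

\begin{pgph}\label{dims}
We write $\wdim R$ for the weak global dimension of an algebra $R$, and
$\gldim R$ for the larger of its left and right global dimensions. The
\emph{Hochschild dimension} of $R$ is its projective dimension as a module over
$R \otimes R^\op$. It is an upper bound for $\gldim R$, and hence for
$\wdim R$; and it does not increase when the ground field is extended.
\end{pgph}

\begin{pgph}\label{regfacts}
An \emph{inner inverse} for an element $x$ of a ring is an element $y$ with
$xyx = x$, and a ring is \emph{regular} if each of its elements has one. We use
two standard facts \cite[Corollaries 1.13 and 2.15]{Goodearl}. A ring is regular
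if and only if all its modules are flat. Over a regular ring, every countably
generated submodule of a projective module is projective, so that a countable
regular ring has global dimension at most one.
\end{pgph}

\begin{Defn}
An algebra $A$ is \emph{absolutely regular} if $A \otimes K$ is regular for
every algebraic field extension $K$ of $k$.
\end{Defn}

\begin{Exs}\label{absreg}\hfill
\begin{enumerate}[(i)]
\item For any vector space $W$, the algebra $\End_k(W)$ is absolutely regular.
Indeed, a directed union of regular rings is regular, so that it suffices to
consider finite extensions $K$; and for these we have
$\End_k(W) \otimes K \cong \End_K(W \otimes K)$.
\item If $A$ is absolutely regular, then so is $eAe$ for every idempotent $e$.
For if $x = exe$ and $y$ is an inner inverse for $x$, then so is $eye$.
\item A directed union of absolutely regular algebras is absolutely regular.
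\end{enumerate}
\end{Exs}

\begin{pgph}
Suppose that $k$ is finitely generated as a field. Its elements may then be coded
by natural numbers in such a way that the field operations are computable. We
call an algebra \emph{recursively presented} if it has a presentation whose
generators are indexed by a recursive set of natural numbers, and whose
relations are recursively enumerable. The following is part of
\cite[Theorem~13]{BO}; without the requirement that the identity be preserved,
it is due to Belyaev \cite{Belyaev}.
\end{pgph}

\begin{Thm}\label{belyaev}
Over a finitely generated field, every finitely generated, recursively presented
algebra embeds in a finitely presented algebra.
\end{Thm}

\section{Regular algebras and universal algebras}\label{sec:two}

Our construction rests on two embeddings. The first makes an algebra regular, at
the cost of infinitely many generators and relations. The second returns any
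recursively presented algebra to one fixed finitely presented algebra.
Throughout this section $k$ is a finitely generated field.

\begin{pgph}\label{kn}
To obtain absolute regularity, we need an explicit list of field extensions on
which to test it. If $k$ has characteristic zero, we put $k_n = k$ for all
$n \geqslant 0$. If it has characteristic $p$, we put $k_n = k^{1/p^n}$. In this
case $k$ has a finite $p$-basis $c_1, \dots, c_d$, and
\[
  k_n = k[u_1, \dots, u_d]\,/\,(u_1^{p^n} - c_1, \dots, u_d^{p^n} - c_d)\text.
\]
In either case, $k_n$ has a finite basis over $k$ whose multiplication table can
be computed from $n$.
\end{pgph}

\begin{Prop}\label{test}
If $A \otimes k_n$ is regular for every $n$, then $A$ is absolutely regular.
\end{Prop}

\begin{proof}
It suffices to consider a finite extension $K$ of $k$. The union of the $k_n$ is
a perfect field, so each of the finitely many generators of $K$ is separable
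over $k_n$ for large $n$. Thus $K$ lies in a finite separable extension $L$ of
some $k_n$. By separability, every module over $A \otimes L$ is a direct summand
of one induced from $A \otimes k_n$. Such a module is flat, and so $A \otimes L$
is regular.

Now let $x \in A \otimes K$, and choose $y \in A \otimes L$ with $xyx = x$. If
$\pi \colon L \to K$ is a $K$-linear retraction, then $(1 \otimes \pi)(y)$ is an
inner inverse for $x$ in $A \otimes K$.
\end{proof}

\begin{Prop}\label{hull}
Every recursively presented algebra $A$ embeds in a recursively presented,
absolutely regular algebra $TA$.
\end{Prop}

\begin{proof}
Let $X_0$ be the set of generators of $A$. Given $X_m$, we form $X_{m+1}$ by
adding a new generator $y_{m,n,f,v}$ for each $n \geqslant 0$, each
$f \in k\langle X_m \rangle \otimes k_n$ and each element $v$ of the chosen
basis of $k_n$. We let $TA$ have generators $\bigcup_m X_m$. Its relations are
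those of $A$, together with the coordinates, in the basis of $k_n$, of the
equations
\[
  f \cdot \Big(\sum_v y_{m,n,f,v} \otimes v\Big) \cdot f = f\text.
\]
The new generators are indexed by polynomials, rather than by the elements which
they represent, and so this presentation is recursive. Every element of
$TA \otimes k_n$ is represented by some $f$, and therefore has an inner inverse.
By Proposition~\ref{test}, $TA$ is absolutely regular.

The left regular representation $A \to \End_k(A)$ extends to $TA$. Indeed, if we
have assigned values to the generators in $X_m$, then by
Examples~\ref{absreg}(i), the value of each $f$ has an inner inverse in
$\End_k(A) \otimes k_n$, and we assign its coordinates to the $y_{m,n,f,v}$.
Since the regular representation is injective, so is $A \to TA$.
\end{proof}

\begin{pgph}
We turn to the second embedding. For the rest of this section we fix a non-zero
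finitely presented algebra $B$. A $B$-ring will be called finitely or
recursively presented when its underlying algebra is so.
\end{pgph}

\begin{Prop}\label{corner}
Every recursively presented $B$-ring $A$ has a corner embedding of $B$-rings
into a finitely presented $B$-ring.
\end{Prop}

\begin{proof}
We may suppose that $A$ has generators $a_0, a_1, \dots$. Let $A'$ be the
algebra with generators $e, x, \sigma$ and the following relations: $e^2 = e$,
and the relations of $A$ with $1$ replaced by $e$ and each $a_n$ replaced by
$e x \sigma^n e$. This is finitely generated and recursively presented, and
there is an evident homomorphism $A \to eA'e$.

To see that this is injective, we let $A'$ act on $\bigoplus_{n \geqslant 0} A$.
We let $e$ be the projection onto the summand with index $0$, and $\sigma$ the
shift which raises indices by one; and we let $x$ send an element $w$ of the
summand with index $n$ to the element $a_n w$ of the summand with index $0$.
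Then $e x \sigma^n e$ acts on the summand with index $0$ as left multiplication
by $a_n$, and kills the others. So the relations of $A'$ hold, and $A$ acts
faithfully. By Theorem~\ref{belyaev} applied to $A'$, we obtain a corner
embedding $j \colon A \to Y$ with $Y$ finitely presented.

Finally, let $i \colon B \to A$ be the structure map. We make the finitely
presented algebra $Y \otimes B$ into a $B$-ring by means of the homomorphism
\[
  b \mapsto ji(b) \otimes 1 + (1 - j(1)) \otimes b\text.
\]
Then $a \mapsto j(a) \otimes 1$ is a corner embedding of $B$-rings.
\end{proof}

\begin{Prop}\label{universal}
There is a finitely presented $B$-ring $H$, with $B \to H$ injective, such that
every recursively presented $B$-ring has a corner embedding of $B$-rings into
$H$.
\end{Prop}

\begin{proof}
Fix a finite presentation of $B$. Up to isomorphism, every finitely presented
$B$-ring is obtained from it by adding finitely many generators and relations.
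Let $P_0, P_1, \dots$ be an effective list of all $B$-rings obtained in this
way.

Let $P$ be the algebra generated by $B$, by elements
$\epsilon_0, \epsilon_1, \dots$, and by a copy of the added generators of each
$P_n$. We impose the relations that the $\epsilon_n$ are orthogonal central
idempotents; that $\epsilon_n g = g$ for each added generator $g$ of $P_n$; and
that $\epsilon_n r = 0$ for each added relation $r = 0$ of $P_n$. Then $P$ is a
recursively presented $B$-ring.

The map $B \to P$ is injective, since it has a retraction which kills all the
other generators. For each $n$, multiplication by $\epsilon_n$ defines a
multiplicative map of $B$-bimodules $P_n \to P$. This too is injective, since it
has a retraction which sends $\epsilon_n$ to $1$ and each other $\epsilon_m$ to
$0$.

By Proposition~\ref{corner}, there is a corner embedding of $B$-rings
$j \colon P \to H$ with $H$ finitely presented. For $b \in B$ we have
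$b \cdot j(1) = j(b)$, so that $B \to H$ is injective. By
Proposition~\ref{corner} again, any recursively presented $B$-ring has a corner
embedding of $B$-rings into some $P_n$, and hence into $H$.
\end{proof}

\section{Constructing the embedding}\label{sec:construct}

We may now state the main result.

\begin{Thm}\label{main}
For a field $k$, the following are equivalent:
\begin{enumerate}[(i)]
\item $k$ has finite transcendence degree over its prime field;
\item every finitely presented $k$-algebra embeds in a finitely presented
$k$-algebra $R$ with $\wdim R \leqslant 1$ and $\gldim R \leqslant 2$;
\item every finitely presented $k$-algebra embeds in a finitely presented
$k$-algebra of finite weak dimension.
\end{enumerate}
\end{Thm}

Clearly (ii) implies (iii). We prove that (i) implies (ii) in this section, and
that (iii) implies (i) in the next.

\begin{pgph}\label{defR}
Suppose first that $k$ is finitely generated, and let $B$ be a non-zero finitely
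presented algebra. Let $H$ be as in Proposition~\ref{universal}, and let
$H \subseteq TH$ be as in Proposition~\ref{hull}. Since $TH$ is a recursively
presented $B$-ring, it has a corner embedding of $B$-rings back into $H$. We
write $A \subseteq H$ for the image of this map, and $\phi \colon H \to H$ for
its restriction to $H$. Thus $\phi$ is a corner embedding of $B$-rings, we have
\[
  \phi(H) \subseteq A \subseteq H\text,
\]
and $A$ is an absolutely regular algebra with identity $\phi(1)$.

Let $h_1, \dots, h_m$ generate $H$. We define $R$ by adjoining to $H$ two
generators $s$ and $t$, subject to the relations
\[
  ts = 1\text, \qquad st = \phi(1)\text, \qquad s h_i t = \phi(h_i) \quad (1 \leqslant i \leqslant m)\text.
\]
This algebra is finitely presented. Because $ts = 1$, the map $r \mapsto srt$ is
multiplicative, and so $sht = \phi(h)$ for all $h \in H$. The relations are
homogeneous if we give $H$, $s$ and $t$ the degrees $0$, $1$ and $-1$. Hence
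$R = \bigoplus_{n \in \mathbb Z} R_n$ is a graded algebra.
\end{pgph}

\begin{Prop}\label{injective}
The homomorphism $H \to R$ is injective. In particular, $B$ embeds in $R$.
\end{Prop}

\begin{proof}
Let $M$ be the direct limit of the sequence
$H \xrightarrow{\phi} H \xrightarrow{\phi} \cdots$, which is an algebra possibly
without identity. Its structure maps $j_n \colon H \to M$ are injective, and
satisfy $j_{n+1}\phi = j_n$. There is an automorphism $\alpha$ of $M$ with
$\alpha j_n = j_n \phi$, whose inverse sends $j_n(h)$ to $j_{n+1}(h)$.

We form the skew Laurent algebra $M[z, z^{-1}]$, in which
$z a z^{-1} = \alpha(a)$, and identify $H$ with $j_0(H)$. Let $u$ be the identity
of $H$. The corner $u M[z, z^{-1}] u$ is a unital algebra containing $H$, and it
also contains the elements $s' = zu = \phi(1) z$ and
$t' = uz^{-1} = z^{-1}\phi(1)$. These satisfy $t's' = u$ and $s'ht' = \phi(h)$
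for all $h \in H$. So the inclusion of $H$ into this corner factors through $R$.
\end{proof}

We henceforth regard $H$ as a subalgebra of $R$.

\begin{Prop}\label{degzero}
The algebra $R_0$ is absolutely regular.
\end{Prop}

\begin{proof}
For $n \geqslant 0$, put $e_n = s^n t^n = \phi^n(1)$. The map
$r \mapsto t^n r s^n$ is an isomorphism of algebras from $e_n R e_n$ to $R$,
with inverse $r \mapsto s^n r t^n$; and we have $t^n e_n = t^n$ and
$e_n s^n = s^n$. It follows that $H_n = t^n H s^n$ is a subalgebra of $R_0$,
isomorphic to $e_n H e_n$. For $n \geqslant 1$ we have
$e_n \in \phi(H) \subseteq A$, and so in the same way $A_n = t^n A s^n$ is a
subalgebra of $R_0$ isomorphic to $e_n A e_n$. It is absolutely regular by
Examples~\ref{absreg}(ii).

The equation $t^n h s^n = t^{n+1} \phi(h) s^{n+1}$ shows that
\[
  H = H_0 \subseteq A_1 \subseteq H_1 \subseteq A_2 \subseteq H_2 \subseteq \cdots\text.
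\]
The union $S$ of this chain is absolutely regular by
Examples~\ref{absreg}(iii), and it remains to show that $S = R_0$.

Clearly $tSs \subseteq S$. We also have $sSt \subseteq S$, since
$sHt \subseteq H$, and $s H_n t = e_1 H_{n-1} e_1$ for $n \geqslant 1$. Now
consider the subspace
\[
  Q = \sum_{n \geqslant 1} t^n S \;+\; S \;+\; \sum_{n \geqslant 1} S s^n\text.
\]
Let $a, b \in S$ and $n \geqslant 1$. The following equations show that $Q$ is
closed under right multiplication by $b$, by $s$ and by $t$:
\begin{align*}
  (a s^n) b &= a (s^n b t^n) s^n\text, &
  (a s^n) t &= a e_n s^{n-1}\text, \\
  (t^n a) s &= t^{n-1} (t a s)\text, &
  (t^{n-1} a) t &= t^{n} (s a t)\text.
\end{align*}
The products not listed visibly lie in $Q$. As $Q$ contains $1$, it is all of
$R$. Comparing degrees, we find that $R_0 = S$.
\end{proof}

\begin{pgph}
We now bound the dimensions of $R$. For an ordinary skew Laurent ring, this is
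done with a familiar two-term resolution \cite[\S 7.5]{MR}. The next proof shows
that a one-sided inverse for $s$ is enough.
\end{pgph}

\begin{Prop}\label{dimension}
Let $R$ be a $\mathbb Z$-graded ring with elements $s \in R_1$ and
$t \in R_{-1}$ such that $ts = 1$. If $S = R_0$ is countable and regular, then
$\wdim R \leqslant 1$ and $\gldim R \leqslant 2$.
\end{Prop}

\begin{proof}
For $n \geqslant 0$ we have $R_n = (R_n t^n) s^n \subseteq S s^n$, and likewise
$R_{-n} \subseteq t^n S$. So $R$ is generated by $S$, $s$ and $t$. We define an
endomorphism $\theta$ of the $R$-bimodule $R \otimes_S R$ by
\[
  \theta(r \otimes r') = rt \otimes sr'\text.
\]
This is well defined, since for $a \in S$ we have $sat \in S$, and so
\[
  rat \otimes sr' = rt(sat) \otimes sr' = rt \otimes (sat)sr' = rt \otimes sar'\text.
\]
Writing $\mu$ for the multiplication map, we claim that the sequence
\begin{equation}\label{resolution}
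  0 \to R \otimes_S R \xrightarrow{\ 1 - \theta\ } R \otimes_S R \xrightarrow{\ \mu\ } R \to 0
\end{equation}
is exact. Clearly $\mu$ is surjective, and $\mu\theta = \mu$. Moreover,
$R \otimes_S R$ is the direct sum of the subgroups $R \otimes_S R_n$, and
$\theta$ raises the index $n$ by one. So $1 - \theta$ leaves unchanged the lowest
non-zero component of any non-zero element, and is therefore injective.

Let $C$ be the cokernel of $1 - \theta$, and $w \in C$ the class of
$1 \otimes 1$. This element commutes with $S$, and satisfies $tws = w$. Since
$st \in S$, we have
\[
  sw = st\,w\,s = w\,sts = ws \qquad \text{and} \qquad wt = t\,w\,st = tst\,w = tw\text.
\]
Thus $w$ commutes with all of $R$. As $w$ generates the bimodule $C$, the map
$r \mapsto rw$ from $R$ to $C$ is surjective. It is also a section of the map
$C \to R$ induced by $\mu$, and so the latter is an isomorphism. This proves the
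claim.

The sequence \eqref{resolution} splits as a sequence of right $R$-modules. So
for any left $R$-module $N$, we obtain an exact sequence
\[
  0 \to R \otimes_S N \to R \otimes_S N \to N \to 0\text.
\]
By \S\ref{regfacts}, $N$ is flat and of projective dimension at most one over
$S$, and $R$ is flat as a right $S$-module. Hence $R \otimes_S N$ is flat and of
projective dimension at most one over $R$. It follows that, over $R$, the module
$N$ has flat dimension at most one and projective dimension at most two. The
same argument applies to right modules.
\end{proof}

\begin{pgph}
We can now prove that (i) implies (ii) in Theorem~\ref{main}. Let $k$ have
finite transcendence degree over its prime field, and let $B$ be a finitely
presented $k$-algebra, which we may assume to be non-zero. Let $k'$ be the
subfield of $k$ generated by a transcendence basis and by the coefficients in a
finite presentation of $B$. Then $k'$ is finitely generated, $k$ is algebraic
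over $k'$ and hence countable, and $B = B' \otimes_{k'} k$ for a finitely
presented $k'$-algebra $B'$.

We apply \S\ref{defR} to $B'$ to obtain a $k'$-algebra $R'$, and put
$R = R' \otimes_{k'} k$. This is a finitely presented $k$-algebra, and it
contains $B$ by Proposition~\ref{injective}. It is graded, and its part of
degree zero, $R'_0 \otimes_{k'} k$, is countable, and is regular by
Proposition~\ref{degzero}. So Proposition~\ref{dimension} gives the required
bounds. \qed
\end{pgph}

\section{Fields of infinite transcendence degree}\label{sec:converse}

In this section we show that the hypothesis on the field is necessary. The
algebras just constructed can contain polynomial algebras in any number of
variables while having small dimension. The next result shows that a
transcendental extension of scalars brings the dimension of these subalgebras
back into view.

\begin{Prop}\label{koszul}
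Let $R$ be a $k$-algebra containing a polynomial algebra $k[x_1, \dots, x_n]$.
If $K$ is an extension of $k$ of transcendence degree at least $n$, then
$\wdim (R \otimes K) \geqslant n$.
\end{Prop}

\begin{proof}
Since $\Tor$ commutes with extension of the ground field, we may assume that
$K = k(z_1, \dots, z_n)$. Put $P = R[z_1, \dots, z_n]$ and $E = R \otimes K$, so
that $E$ is a central localisation of $P$.

The elements $y_i = z_i - x_i$ of $P$ commute with each other. For a multi-index
$\nu$ and a non-zero $r \in R$, the polynomial $y^\nu r$ is $z^\nu r$ plus terms
of lower total degree in the $z_i$. Hence $P = \bigoplus_\nu y^\nu R$, so that
$P$ is free as a left module over $k[y_1, \dots, y_n]$. The Koszul complex for
left multiplication by $y_1, \dots, y_n$ on $P$ is therefore exact in positive
degrees. Localising it, we obtain a free resolution of the right $E$-module
$M = E / \sum_i y_i E$. So for any left $E$-module $N$, we have
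\[
  \Tor^E_n(M, N) \cong \{\, v \in N \mid y_1 v = \dots = y_n v = 0 \,\}\text.
\]

Now make $R$ into a left $P$-module, by letting $R$ act by left multiplication
and $z_i$ by right multiplication by $x_i$. Let $N$ be its localisation to an
$E$-module. Each $y_i$ kills $1 \in R$. On the other hand, a non-zero polynomial
$f \in k[z_1, \dots, z_n]$ sends $1$ to $f(x_1, \dots, x_n) \neq 0$, and so $1$
has non-zero image in $N$. Thus $\Tor^E_n(M, N) \neq 0$.
\end{proof}

\begin{pgph}\label{thompson}
We now prove that (iii) implies (i) in Theorem~\ref{main}. Let $F$ be Thompson's
group, which is finitely presented and has free abelian subgroups of every
finite rank \cite{CFP}. The group algebra $k[F]$ is finitely presented, and
contains polynomial algebras in any finite number of variables.

Suppose that $k$ has infinite transcendence degree over its prime field, and
that $k[F]$ embeds in a finitely presented $k$-algebra $R$. Given $n$, choose
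commuting, algebraically independent elements $x_1, \dots, x_n$ of $R$. There
are a finitely generated subfield $k'$ of $k$ and a $k'$-algebra $R'$ such that
$R = R' \otimes_{k'} k$ and each $x_i$ lies in $R'$. Indeed, we need only put
into $k'$ the coefficients of the relations of $R$ and of expressions for the
$x_i$. Since $k$ has infinite transcendence degree over $k'$,
Proposition~\ref{koszul} applied to $R'$ gives $\wdim R \geqslant n$. As $n$ was
arbitrary, (iii) fails. \qed
\end{pgph}

\section{Applications}

We finish with three consequences. In each of them $k$ is a finitely generated
field.

\begin{pgph}
Combining Theorems~\ref{belyaev} and~\ref{main}, we see that a finitely
generated algebra embeds in a finitely presented algebra of global dimension at
most two if and only if it is recursively presented. (The condition is
necessary, because the relations among finitely many elements of a finitely
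presented algebra can be enumerated.) If we allow corner embeddings, then one
algebra of global dimension at most two serves for all of them: by
Propositions~\ref{universal} and~\ref{injective}, we may take the algebra $R$ of
\S\ref{defR} for $B = k$.
\end{pgph}

\begin{pgph}
Global dimension cannot be replaced by Hochschild dimension in
Theorem~\ref{main}. By \S\ref{dims} and Proposition~\ref{koszul}, an algebra
containing $k[x_1, \dots, x_n]$ has Hochschild dimension at least $n$. In
particular, $k[x_1, x_2]$ embeds in no formally smooth algebra, that is, in no
algebra of Hochschild dimension at most one.

Taking $B = k[F]$ in \S\ref{defR}, we obtain a finitely presented algebra $R$ of
infinite Hochschild dimension which satisfies $\gldim (R \otimes K) \leqslant 2$
for every algebraic extension $K$ of $k$. For $k = \mathbb Q$, this algebra has
global dimension at most two after extension of scalars to
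$\overline{\mathbb Q}$, and infinite weak dimension after extension to
$\mathbb C$.
\end{pgph}

\begin{pgph}
If $G$ is a finitely presented group and $\wdim k[G] \leqslant 1$, then the
augmentation ideal is flat and finitely presented, hence projective, and $k[G]$
is hereditary. Our last result shows that general finitely presented algebras
behave differently. It also shows that the bounds of
Proposition~\ref{dimension} cannot be improved for our construction.
\end{pgph}

\begin{Prop}
Every non-zero finitely presented algebra $B_0$ embeds in a finitely presented
algebra $R$ with $\wdim R = 1$ and $\gldim R = 2$.
\end{Prop}

\begin{proof}
For $i = 1, 2$, let $T_i = k\langle b_i, c_i \mid b_i c_i = 1 \rangle$. We apply
\S\ref{defR} to $B = B_0 \otimes T_1 \otimes T_2$. Since $\phi$ is a map of
$B$-bimodules, we have $sbt = \phi(b) = b\phi(1) = bst$ for $b \in B$.
Multiplying on the right by $s$, we find that $s$ commutes with $B$.

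Let $p = b_1 - s b_2$, and let $I = \{\, r \in R \mid pr = 0 \,\}$. If
$r \in I$, then $b_1^n r = s^n b_2^n r$ for all $n$. For large $n$, the two sides
have no degree in common, and so both vanish. Thus each element of $I$ is killed
on the left by some power of $b_1$. If $I$ were finitely generated as a right
ideal, a single power would kill all of it.

However, put $q = (1 - c_1 b_1)(1 - c_2 b_2)$, a non-zero element of $B$ with
$b_1 q = b_2 q = 0$. For each $n$, the element
\[
  v_n = \sum_{i=0}^n s^i c_1^{\,i} c_2^{\,n-i} q
\]
satisfies $b_1 v_n = s b_2 v_n$, and so lies in $I$. We have
$b_1^n v_n = s^n q$, which is non-zero because $t^n s^n q = q$. Hence $I$ is not
finitely generated, and so is not a direct summand of $R$. The right ideal
$pR \cong R/I$ is therefore not projective, and $\gldim R = 2$. Finally, $R$ is
countable, so by \S\ref{regfacts} it cannot be regular, and $\wdim R = 1$.
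\end{proof}

\end{document}
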